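\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{{\bf Cliques of Maximum-Degree Vertices in Graphs with $\chi\ge\Delta$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with chromatic number $\chi$ and maximum degree $\Delta$.
Cranston and Rabern conjectured that if $\chi\ge\Delta$, then $G$ contains either a clique of size $\Delta$
or a clique of at least $\Delta-4$ vertices of degree $\Delta$.
The conjecture is known for $\Delta\le 7$, and for $\Delta\ge 9$ it follows from the recent proofs of the
Borodin--Kostochka conjecture. Those proofs do not apply to $\Delta=8$, where the Borodin--Kostochka bound is false.

We prove the case $\Delta=8$, and so settle the conjecture. Our main result is that a graph of maximum degree
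at most $8$ is $7$-colorable if it contains no $K_8$ and no four pairwise adjacent vertices of degree $8$.
The proof modifies a largest $3$-colorable induced subgraph, one vertex at a time, until the remaining vertices
can be $4$-colored.
\end{abstract}

\section{Introduction}

Graphs are finite, simple and have at least one vertex.
We write $\chi(G)$, $\omega(G)$ and $\Delta(G)$ for the chromatic number, clique number and maximum degree of $G$,
and drop the argument when $G$ is understood.
Let $\mathcal H(G)$ be the subgraph induced by the vertices of degree $\Delta(G)$.
A graph is {\em $k$-critical} if its chromatic number is $k$ and all its proper subgraphs are $(k-1)$-colorable.

By Brooks' Theorem~\cite{Br41}, a graph with $\chi>\Delta\ge 3$ contains $K_{\Delta+1}$.
Borodin and Kostochka~\cite{BK77} conjectured in 1977 that one more color can be saved when $\Delta\ge 9$.
This was proved in two recent preprints, by Wang and by Rabern and Vlessis.

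\begin{theorem}[\cite{Wa26,RV26}]\label{thm:BK}
If $\chi(G)\ge\Delta(G)\ge 9$, then $\omega(G)\ge\Delta(G)$.
\end{theorem}

The number $9$ cannot be lowered. Replacing each vertex of a $5$-cycle by a triangle, and joining consecutive
triangles completely, gives a graph with $\chi=\Delta=8$ and $\omega=6$.
So for $\Delta\le 8$ it remains to understand the graphs with $\chi=\Delta>\omega$.
One approach, started by Kierstead and Kostochka~\cite{KK09}, is to show that their vertices of maximum degree
must be densely connected. The following results are due to Rabern, to Kostochka, Rabern and Stiebitz,
and to Cranston and Rabern, respectively.

\begin{theorem}\label{thm:known}
Let $G$ be a graph with $\chi\ge\Delta>\omega$.
\begin{enumerate}[(a)]
\item {\em \cite{Ra12}} If $\Delta=6$, then $\omega(\mathcal H(G))\ge 2$.
\item {\em \cite{KRS12}} If $\Delta\ge 7$, then $\omega(\mathcal H(G))\ge\lfloor(\Delta-1)/2\rfloor$.
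\item {\em \cite{CR15}} For every $\Delta$, $\omega(\mathcal H(G))\ge\Delta-5$.
\end{enumerate}
\end{theorem}

Cranston and Rabern~\cite{CR15} conjectured that $\Delta-5$ can be replaced by $\Delta-4$.
In view of Theorems~\ref{thm:BK} and~\ref{thm:known}, the only case left is $\Delta=8$.
There both (b) and (c) give a triangle in $\mathcal H(G)$, while the conjecture asks for a $K_4$.

\subsection{Our Contributions}

We prove the missing case.

\begin{theorem}\label{thm:eight}
Let $G$ be a graph of maximum degree at most $8$. If $G$ contains no $K_8$ and no four pairwise adjacent
vertices of degree $8$, then $G$ is $7$-colorable.
\end{theorem}

Together with the results above, this gives the conjecture for every $\Delta$.

\begin{theorem}\label{thm:main}
If $G$ is a graph with $\chi\ge\Delta$, then $\omega\ge\Delta$ or $\omega(\mathcal H(G))\ge\Delta-4$.
\end{theorem}

The constant $4$ is best possible, as the graph $O_5$ of Section~\ref{sec:pre} shows.
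Only Theorem~\ref{thm:eight} is new, and its proof does not use Theorem~\ref{thm:BK}.

The proof belongs to the partition method of Catlin~\cite{Ca78} and Mozhan~\cite{Mo83}.
In its usual form, as in~\cite{Ra12,KRS12,CR15}, all vertices but one are colored, and the uncolored vertex
is moved between cliques. For $\Delta=8$ and a split of the colors as $7=3+4$, this walk can be stopped by a $K_4$
having only one vertex of degree $7$.
We instead keep a largest $3$-colorable set and impose no coloring on the other vertices.
The exchanges may then create vertices of degree $5$ among those other vertices, but we arrange that these are
pairwise nonadjacent. Two obstructions to a $4$-coloring remain, and each supplies a further exchange.

Section~\ref{sec:pre} collects the tools we need. Theorem~\ref{thm:eight} is proved in Section~\ref{sec:new},
and Theorem~\ref{thm:main} in Section~\ref{sec:all}.

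\section{Preliminaries}\label{sec:pre}

For $S\subseteq V(G)$, let $G[S]$ be the subgraph induced by $S$ and let $e(S)$ be its number of edges.
We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$, and identify a component with its vertex set.
The {\em closed neighborhood} of a vertex consists of the vertex and its neighbors.
Two disjoint sets are {\em anticomplete} if no edge joins them.

The graph $O_5$ is built from a triangle $R$, a disjoint $4$-clique, and two further nonadjacent vertices $x$ and $y$.
Both $x$ and $y$ are adjacent to all of $R$. In addition, $x$ is adjacent to two vertices of the $4$-clique
and $y$ to the other two. We call $R$ the {\em core} and $x,y$ the {\em tips}.
The tips have degree $5$ and all other vertices have degree $4$.
Thus $\chi(O_5)=\Delta(O_5)=5$, $\omega(O_5)=4$ and $\omega(\mathcal H(O_5))=1$.

\begin{theorem}[\cite{Br41,KRS12}]\label{thm:O5}
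Let $J$ be a $5$-critical graph of maximum degree at most $5$ whose vertices of degree $5$ are pairwise nonadjacent.
Then $J$ is $K_5$ or $O_5$.
\end{theorem}

\noindent{\bf Optimal sets.}
A set $A\subseteq V(G)$ is {\em optimal} if $G[A]$ is $3$-colorable, $|A|$ is as large as possible, and,
subject to this, $e(A)$ is as small as possible.
A vertex outside $A$ is {\em light} if it has exactly three neighbors in $A$.
Part (b) below is a form of Mozhan's lemma~\cite{Mo83}.

\begin{lemma}\label{lem:optimal}
Let $A$ be optimal and let $v\notin A$.
\begin{enumerate}[(a)]
\item Some component of $G[A]$ contains at least three neighbors of $v$.
\item If $v$ is light, then its neighbors in $A$ form a triangle $T$ that is a component of $G[A]$,
and $A+v-t$ is optimal for every $t\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, we can permute the colors on each component of $G[A]$ so that no neighbor of $v$ has color $3$.
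Then $G[A+v]$ is $3$-colorable, a contradiction.

For (b), let $D=A+v$; the graph $G[D]$ is not $3$-colorable.
Call $w\in D$ {\em removable} if $D-w$ is optimal and $w$ has exactly three neighbors in $D$. Thus $v$ is removable.
Let $w$ be removable and let $u\in D$ be a neighbor of $w$.
We can $3$-color $G[D-u]$ by coloring $w$ last.
So $e(D-u)\ge e(D-w)$, which means that $u$ has at most three neighbors in $D$.
It has at least three, since $G[D]$ is not $3$-colorable. Hence $u$ is removable.
It follows that every vertex in the component of $G[D]$ containing $v$ is removable.
This component is $3$-regular and not $3$-colorable, so it is a $K_4$ by Brooks' Theorem.
\end{proof}

\section{Maximum Degree Eight}\label{sec:new}

Throughout this section, $G$ is a counterexample to Theorem~\ref{thm:eight} with the fewest vertices.
The hypotheses of the theorem pass to induced subgraphs, so $G-v$ is $7$-colorable for every vertex $v$.
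Therefore every vertex has degree $7$ or $8$. We call it {\em low} or {\em high} accordingly.
Every clique contains at most three high vertices.

\subsection{Two Local Restrictions}

The first lemma and its proof are adapted from Wang~\cite[Lemma 2.1]{Wa26}, who works with maximum degree $9$.

\begin{lemma}\label{lem:clique}
Let $F$ be a clique, and let $z\notin F$ have at least three neighbors and at least two nonneighbors in $F$.
Then $z$ has exactly three neighbors in $F$, and all its nonneighbors in $F$ are high.
\end{lemma}

\begin{proof}
Let $m=|F|$, let $U$ be the set of neighbors of $z$ in $F$, and let $W=F\setminus U$.
Fix a $7$-coloring $\phi$ of $G-z$. For $v\in F+z$, let $L(v)$ be the set of colors that $\phi$ does not use
on the neighbors of $v$ outside $F+z$. Then
\[
|L(z)|\ge |U|-1\ge 2,\qquad |L(u)|\ge m-1\ \ (u\in U),\qquad |L(w)|\ge m-2\ \ (w\in W),
\]
and the last bound is $m-1$ if $w$ is low. We have $\phi(v)\in L(v)$ for all $v\in F$.
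Also $L(z)\subseteq\phi(U)$, since $\phi$ does not extend to $z$.

Let $c\in L(z)$. After $c$ is deleted from the lists on $U$, the clique $F$ cannot be colored from its lists.
By Hall's Theorem, there is a set $X_c\subseteq F$ whose reduced lists contain fewer than $|X_c|$ colors in total.
Its original lists contain the $|X_c|$ colors of $\phi(X_c)$, and only $c$ can have been lost.
So the union of the original lists on $X_c$ is $\phi(X_c)$, the set $X_c$ meets $U$,
and $c\notin L(w)$ for all $w\in X_c\cap W$.

Consequently $|X_c|\ge m-1$, and in case of equality $L(u)=\phi(X_c)$ for all $u\in X_c\cap U$.
Two such sets of size $m-1$ share a vertex of $U$, because $|U|\ge 3$, and so they are equal.
Thus one of the sets $X_c$, say $X$, is contained in all of them.

Since $|W|\ge 2$, the set $X\cap W$ is nonempty. Each $w\in X\cap W$ satisfies
\[
L(w)\subseteq \phi(X)\setminus L(z)\subseteq\phi(F)\setminus L(z).
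\]
The last set has $m-|L(z)|$ elements. Hence $|L(z)|=2$, so $|U|=3$; moreover $w$ is high,
and both inclusions are equalities. As $\phi(W)$ is disjoint from $L(z)$, this gives $\phi(W)\subseteq\phi(X)$.
So $W\subseteq X$, and every vertex of $W$ is high.
\end{proof}

The next proof replaces two nonadjacent vertices by one, a reduction also used in~\cite{Wa26}.

\begin{lemma}\label{lem:twins}
Let $q,q'$ be adjacent low vertices with the same closed neighborhood $\{q,q'\}\cup S\cup T$,
where $S$ and $T$ are disjoint triangles. Then $S$ and $T$ are anticomplete, and all their vertices are high.
\end{lemma}

\begin{proof}
Suppose not, and let $N=\{q,q'\}\cup S\cup T$. Since $G$ has no $K_8$, there is a nonedge between $S$ and $T$.
If there is also an edge between them, then some such edge and some such nonedge have a common end.
So in any case we can choose nonadjacent $s\in S$ and $t\in T$ such that one of $s,t$ is low or has a neighbor
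in the other triangle. Each of $s,t$ has at most four neighbors outside $N$, and one of them has at most three.
Let $Y$ be the set of vertices outside $N$ adjacent to $s$ or $t$. Then $|Y|\le 7$.

Form $G'$ from $G-N$ by adding a new vertex $z$ adjacent to all of $Y$.
No old vertex has larger degree in $G'$ than in $G$, and $z$ has degree at most $7$.
So $G'$ has maximum degree at most $8$ and no four pairwise adjacent vertices of degree $8$.
If $G'$ contains a $K_8$, then $Y$ is a $7$-clique, and one of $s,t$ has exactly four neighbors in it.
This contradicts Lemma~\ref{lem:clique}. By minimality, $G'$ has a $7$-coloring.

Give $s$ and $t$ the color of $z$. Color the other four vertices of $S\cup T$ greedily;
each has at most six neighbors other than $q$ and $q'$.
Finally color $q$ and $q'$, each of which has seven neighbors, two of them colored alike.
This is a $7$-coloring of $G$, a contradiction.
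\end{proof}

\subsection{The Exchange Process}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Fix an optimal set $A_0$. Call its vertices {\em original}, and call the triangle components of $G[A_0]$ {\em cells}.
Starting from $A_0$, we shall construct a sequence of optimal sets.
We write $A$ for the current set and $B=V(G)\setminus A$; the word ``light'' refers to $A$.

An original vertex is {\em fresh} if it has never been removed.
A {\em step} inserts a light vertex into $A$ and removes one of its fresh neighbors,
choosing a low one whenever possible. By Lemma~\ref{lem:optimal}(b), the new set is optimal.
An inserted vertex is not fresh, so it is never removed afterwards.
Each step reduces the number of fresh vertices. We obtain a contradiction by showing that a further step
can always be made.

A step replaces one triangle component of $G[A]$ by another and leaves all other components unchanged.
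So each cell $C$ has a current triangle $T(C)$, initially equal to $C$, and every triangle component of $G[A]$
is of this form. A light vertex is {\em attached} to $C$ if its neighbors in $A$ form $T(C)$,
and the step that inserts it {\em uses} $C$.
Following the terminology of~\cite{CR15}, the {\em club} $K(C)$ consists of $C$ and all vertices inserted
by steps that have used $C$. We shall use two facts repeatedly.
\begin{itemize}
\item Vertices of different cells are nonadjacent.
\item $K(C)\cap B\subseteq C$, and $K(C)\cap B$ is nonempty once $C$ has been used.
\end{itemize}

By Lemma~\ref{lem:optimal}(a), $G[B]$ has maximum degree at most $5$, and its vertices of degree $5$
are high and light. A low vertex has degree at most $4$ in $G[B]$, and is light if equality holds.
Call a low vertex $a\in B$ {\em eligible} if it lies in a $K_5$ of $G[B]$ or in the core of a subgraph of $G[B]$
isomorphic to $O_5$. Then $a$ is light, and its four neighbors in $B$ all lie in that subgraph.
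Since the tips of such an $O_5$ are high, we also have the following.
\begin{equation}\label{eq:twin}
\parbox{0.85\textwidth}{If $a$ is eligible and $v\in B$ is a low neighbor of $a$, then $v$ is light,
and $a$ and $v$ have the same closed neighborhood in $G[B]$.}
\end{equation}

There will be two kinds of steps. A {\em high step} inserts a high vertex that is not original.
A {\em low step} inserts an eligible vertex. We maintain the following properties, which hold initially.
\begin{enumerate}[(P1)]
\item Every club is a clique.
\item Each cell is used by at most one low step.
\item A low step is made only when all light high vertices are original, and only on a cell $C$ such that
$C$ is unused or all vertices of $T(C)$ are high.
\end{enumerate}
Assume that they have held so far. By (P1), a light vertex that belongs to a cell $C$ is attached to $C$.
In particular, whenever a vertex of $C$ is in $A$, it is in $T(C)$.

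\begin{claim}\label{clm:count}
Let $C$ be a cell with $\ell$ low vertices. Then $C$ has been used by at most $\ell$ high steps,
and at most $\ell+1$ times in all. At most one high vertex of $C$ has been removed.
If one has, then it was removed at the $(\ell+1)$st use of $C$, and one of the uses was a low step.
\end{claim}

\begin{proof}
The clique $K(C)$ has at most three high vertices, of which $3-\ell$ belong to $C$, and each high step adds another.
The rest follows from (P2), since the low vertices of $C$ are removed first.
\end{proof}

\begin{claim}\label{clm:club}
A vertex $v$ attached to $C$ is adjacent to every vertex of $K(C)-v$.
\end{claim}

\begin{proof}
Suppose that $y\in K(C)-v$ is not adjacent to $v$. Then $y\notin T(C)$, so $y\in C\cap B$.
Choose any $t\in T(C)$. The set $A+v-t$ is optimal, and $y$ has only two neighbors in its component $T(C)+v-t$.
By Lemma~\ref{lem:optimal}(a), $y$ has three neighbors in a component of $G[A]$ other than $T(C)$.
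These neighbors are not original, because $y$ has no neighbor in $A_0\setminus C$.
So they form $T(C')$ for another cell $C'$, and all three were inserted.

Now $C'\cup T(C')$ is a $6$-clique by (P1), and $y$ has no neighbor in $C'$.
By Lemma~\ref{lem:clique}, all vertices of $C'$ are high.
Then $C'$ has been used at most once by Claim~\ref{clm:count}, a contradiction.
\end{proof}

Claim~\ref{clm:club} shows that the next step will preserve (P1). It remains to find such a step satisfying (P2) and (P3).

\begin{claim}\label{clm:high}
If a light high vertex $v$ is not original, then a high step can insert it.
\end{claim}

\begin{proof}
Let $v$ be attached to $C$. We must show that $T(C)$ has a fresh vertex.
Suppose not; then $C$ has been used three times. Let $\ell$ be the number of low vertices of $C$.
Since $K(C)+v$ is a clique, at most $\ell-1$ of the uses were high steps.
Hence $\ell=3$, two uses inserted high vertices $b$ and $b'$, and one inserted a low vertex $a$.

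Consider the moment just before $a$ was inserted. The triangle $T(C)$ had a fresh vertex, which was low.
By (P3), $C$ was unused. So $a,b,b',v$ were all in $B$, and $F=C\cup\{a,b,b',v\}$ is a $7$-clique.
Thus $a$ had three neighbors in $B$ that are not original.
It follows that $a$ was not in the core of an $O_5$, since by (P3) the two tips would have been original.

So $a$ lay in a $K_5$ of $G[B]$, necessarily of the form $\{a,b,b',v,w\}$.
The vertex $w$ is low because $b,b',v$ are high, and therefore $w$ was light.
It has at least four neighbors in $F$, so it has at most one nonneighbor in $F$ by Lemma~\ref{lem:clique}.
In particular $w$ has a neighbor in $C$, and so it was attached to $C$.
But then $F+w$ is a $K_8$, a contradiction.
\end{proof}

By Claim~\ref{clm:high}, we may now assume that all light high vertices are original.
Each cell contains at most one of them by Claim~\ref{clm:count}, so they are pairwise nonadjacent.
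As $G[A]$ is $3$-colorable and $G$ is not $7$-colorable, $G[B]$ has a $5$-critical subgraph $J$.
By Theorem~\ref{thm:O5}, $J$ is $K_5$ or $O_5$.

\begin{claim}\label{clm:K5}
If $J$ is $K_5$, then a low step satisfying {\em (P2)} and {\em (P3)} can be made.
\end{claim}

\begin{proof}
The clique $J$ has two low vertices $q$ and $q'$, and both are eligible.
If either is attached to an unused cell, we insert it.
So assume that $q$ and $q'$ are attached to used cells $C$ and $C'$, respectively.
By Claim~\ref{clm:club}, the nonempty sets $K(C)\cap B$ and $K(C')\cap B$ are contained in $J$.
Vertices of different cells are nonadjacent, so $C=C'$.

Thus $q$ and $q'$ have the same closed neighborhood $J\cup T(C)$.
By Lemma~\ref{lem:twins}, all vertices of $T(C)$ are high, and $T(C)$ is anticomplete to $J\setminus\{q,q'\}$.
The first conclusion shows that no low step has used $C$, so no vertex removed from $C$ has been reinserted.
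The second shows, by (P1), that $K(C)\cap B\subseteq\{q,q'\}$.
Hence $C$ has been used at most twice, and $T(C)$ has a fresh vertex. We insert $q$.
\end{proof}

\begin{claim}\label{clm:O5}
If $J$ is $O_5$, then some eligible vertex is attached to an unused cell.
\end{claim}

\begin{proof}
Let $R$ be the core of $J$ and let $x,y$ be its tips. The tips are light and high, so they are original
and belong to different cells. Every vertex of $R$ is adjacent to both tips, and so is not original.
The clique $R+x$ contains a low vertex $v$, which lies in $R$ and is therefore eligible.

Suppose that $v$ is attached to a used cell $C$.
By Claim~\ref{clm:club}, the nonempty set $K(C)\cap B$ is contained in $R\cup\{x,y\}$.
It consists of original vertices, so we may assume that $x\in C$ and $y\notin C$.
By Claim~\ref{clm:count}, some low step using $C$ inserted a vertex $a$, and $x$ was still in $A$ just before that step.
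Since $a\in T(C)$, the vertices $v$ and $a$ are adjacent.

Consider the moment just before $a$ was inserted. The vertex $v$ was in $B$, as it is not original
and has never been inserted. By~\eqref{eq:twin}, $v$ was light, and $a$ and $v$ had the same closed neighborhood in $G[B]$.
Since $v$ is adjacent to $x$, it was attached to $C$. So its neighbor $y$ was in $B$, and hence $y$ is adjacent to $a$.

At present, however, $y$ is light and attached to its own cell, so it has no neighbor in $T(C)$.
This contradicts $a\in T(C)$.
\end{proof}

By Claims~\ref{clm:high}--\ref{clm:O5}, a further step preserving (P1)--(P3) always exists.
This is impossible, since there are only finitely many fresh vertices.
\end{proof}

\section{All Maximum Degrees}\label{sec:all}

We can now deduce the conjecture of Cranston and Rabern.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a graph with $\chi\ge\Delta$, and assume that $\omega<\Delta$. By Theorem~\ref{thm:BK}, $\Delta\le 8$.
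If $\Delta\le 5$, then $\omega(\mathcal H(G))\ge 1\ge\Delta-4$.
If $\Delta=6$, then $\omega(\mathcal H(G))\ge 2$ by Theorem~\ref{thm:known}(a).
If $\Delta=7$, then $\omega(\mathcal H(G))\ge 3$ by Theorem~\ref{thm:known}(b).
If $\Delta=8$, then $G$ has no $K_8$ and is not $7$-colorable, so $\omega(\mathcal H(G))\ge 4$ by Theorem~\ref{thm:eight}.
\end{proof}

The bound in Theorem~\ref{thm:main} is attained for $\Delta=5$, but we do not know whether it is attained for $\Delta=8$.
The example in the introduction shows that the best value there is at most $6$.

\medskip
\noindent{\bf Problem.} Does every graph with $\chi=\Delta=8$ and no $K_8$ contain six pairwise adjacent
vertices of degree $8$?

\medskip
A positive answer would imply that $K_6$-free graphs of maximum degree $8$ are $7$-colorable.
This is a case of Reed's conjecture~\cite{Re98} that $\chi\le\lceil(\Delta+1+\omega)/2\rceil$,
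and our argument does not prove it.

\end{document}
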